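\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Rcal}{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}

\title{\bf An optimal semi-continuity theorem for the entropy of meromorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the defect of upper semi-continuity of the metric entropy of a
meromorphic map in terms of the double logarithm of the distance to the
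indeterminacy set. The bound is attained in every dimension.
\end{abstract}

\noindent Keywords: complex dynamics, entropy, Monge--Amp\`ere mass.

\noindent Classification: 32H50, 32U20, 37A35.

\section*{Introduction}

For a $C^\infty$ self-map of a compact manifold, the metric entropy is an upper
semi-continuous function of the invariant measure. This theorem is due to
Newhouse (see \cite{N}) and rests on the volume estimates of Yomdin (see
\cite{Y}). Our purpose is to find its sharp form for meromorphic maps.

Throughout, $X$ is a compact connected complex manifold of dimension $k$, with a
Hermitian metric of diameter at most $1$, and $f:X\dashrightarrow X$ is a
dominant meromorphic map with indeterminacy set $I$. We write $\Mcal$ for the
set of probability measures $\nu$ with $\nu(I)=0$ and $f_*\nu=\nu$, and
$h_\nu(f)$ for the entropy of such a measure. By convention
$\dist(x,\emptyset)=1$.

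De Th\'elin proved (see \cite{dT}) that
$\limsup h_{\mu_n}(f)\le h_\mu(f)$ for every sequence $\mu_n\to\mu$ in $\Mcal$
which satisfies
$$(H)\qquad \int\log\dist(x,I)\,d\mu_n(x)\longrightarrow
\int\log\dist(x,I)\,d\mu(x)>-\infty .$$
His proof combines Ma\~n\'e partitions, Pesin theory and the meromorphic version
of Yomdin's theorem obtained by De Th\'elin and Vigny (see \cite{dTV}). To our
knowledge it is the best result available for general meromorphic maps.

It turns out that the relevant scale is not the logarithm of the distance to
$I$, but its double logarithm
$$\ell(x)=\log\log\frac{e}{\dist(x,I)}\in[0,+\infty].$$
Here is our main result.

\begin{theorem}\label{main}
Let $(\mu_n)$ be a sequence in $\Mcal$ with $\sup_n\int\ell\,d\mu_n<+\infty$,
converging weakly to a measure $\mu$. Then $\mu\in\Mcal$, all the quantities
below are finite, and
$$\limsup_{n\to+\infty}\left(h_{\mu_n}(f)-(k-1)\int\ell\,d\mu_n\right)
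\le h_\mu(f)-(k-1)\int\ell\,d\mu .$$
\end{theorem}

In particular the integrals in $(H)$ need only be bounded, and much less is
enough.

\begin{corollary}\label{cor}
Let $(\mu_n)$ be a sequence in $\Mcal$ converging weakly to $\mu$. Each of the
following conditions implies that $\limsup h_{\mu_n}(f)\le h_\mu(f)$:
\begin{enumerate}
\item $\int\ell\,d\mu_n\to\int\ell\,d\mu<+\infty$;
\item $\sup_n\int\ell^{\,p}\,d\mu_n<+\infty$ for some $p>1$;
\item $\inf_n\int\log\dist(x,I)\,d\mu_n(x)>-\infty$.
\end{enumerate}
Moreover, the entropy attains its maximum on each non-empty set
$\Mcal_L=\{\nu\in\Mcal:\int\log\dist(x,I)\,d\nu(x)\ge-L\}$.
\end{corollary}

One could hope that the entropy is upper semi-continuous on the whole of
$\Mcal$. When $k=1$ this is true, since $I$ is empty. In every other dimension
it is false, and Theorem \ref{main} is optimal.

\begin{theorem}\label{example}
Let $k\ge2$. There is $a\ne1$ on the unit circle such that the self-map
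$$f(t,z_1,\dots,z_{k-1})=\Big(t^2,\frac{z_1^2}{t-a},\dots,
\frac{z_{k-1}^2}{t-a}\Big)$$
of $(\Pp^1)^k$ has the following property. The Dirac mass $\mu$ at the fixed
point $(1,0,\dots,0)\notin I$ is the limit of ergodic measures $\mu_n\in\Mcal$,
whose supports avoid $I$, with
$$h_{\mu_n}(f)=(k-1)\log2\qquad\text{and}\qquad
\int\ell\,d\mu_n\longrightarrow\int\ell\,d\mu+\log2 .$$
Furthermore $\int\psi(\ell)\,d\mu_n\to\int\psi(\ell)\,d\mu$ for every continuous
function $\psi$ on $[0,+\infty)$ with $\psi(s)=o(s)$ at infinity.
\end{theorem}

Thus the constant $k-1$ cannot be lowered, and neither in Theorem \ref{main} nor
in the first condition of Corollary \ref{cor} can $\ell$ be replaced by a
function $\psi(\ell)$ of slower growth. The number $a$ is of Liouville type.
Such parameters are a known source of counterexamples in meromorphic dynamics
(see \cite{F} and \cite{DO}). A jump of entropy at a periodic critical point
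also occurs for expanding Thurston maps (see \cite{LS}).

The proof of Theorem \ref{main} uses pluripotential theory in place of Yomdin's
theorem and Pesin theory. We surround the orbits which follow a given itinerary
by a condenser, whose Monge--Amp\`ere mass plays the role of the relative
capacity of Bedford and Taylor (see \cite{BT}). This mass bounds the number of
separated orbits, by a variant of Gromov's argument (see \cite{G}). A step at
distance $e^{-R}$ from $I$ multiplies it by at most a constant times
$R^k\cdot R^{-1}$. The first factor comes from an inequality of
Chern--Levine--Nirenberg type (Section \ref{s1}). The second reflects the small
capacity of a neighbourhood of a hypersurface in the graph of $f$ (Section
\ref{s2}). We deduce a bound for the local entropy in Section \ref{s3}, and the
results above in Section \ref{s4}.

\section{Condensers and separated orbits}\label{s1}

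We write $\B$ for the unit ball of $\C^k$ and
$dd^c=\frac i\pi\partial\bar\partial$. With this normalization, a smooth radial
function $\lambda(\log|z|)$ on $\C^k$ satisfies
\begin{equation}\label{radial}
\int_{B(0,r)}\big(dd^c\lambda(\log|z|)\big)^k=\lambda'(\log r)^k .
\end{equation}
We shall use Lelong's inequality (see \cite[Chapter III]{D}): if $Y$ is a closed
complex submanifold of dimension $k$ of a ball of radius $r$ in $\C^N$, passing
through the centre, then $\int_Y(dd^c|z|^2)^k\ge(2r^2)^k$. In this section $C_k$
denotes a constant $\ge1$ which depends only on $k$ and may change from line to
line.

A \emph{condenser} in $\C^d$ is a pair $(U,u)$, where $U\subset\C^d$ is open and
$u:U\to[0,1)$ is a smooth plurisubharmonic (psh) function, such that
$\{u\le s\}$ is compact for every $s<1$ and the \emph{mass}
$$M(u)=\int_U(dd^cu)^d$$
is finite. The set $U$ may be disconnected or empty. When we say that $u$
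vanishes on a set, it is understood that this set is contained in $U$.

We begin with a form of the Chern--Levine--Nirenberg inequality \cite{CLN}. The
integration by parts is that of B\l ocki (see \cite{B}).

\begin{lemma}\label{cln}
Let $(U,u)$ be a condenser in $\C^d$ and $\varphi$ a smooth psh function on $U$
with $\sup\varphi-\inf\varphi\le A$. For $1\le p\le d$,
$$\int_{\{u<1/2\}}(dd^c\varphi)^p\wedge(dd^cu)^{d-p}
\le4^{p+2}(p+2)!\,A^pM(u).$$
\end{lemma}

\begin{proof}
We may assume $-A\le\varphi\le0$. Put $w=\max(\frac34-u,0)$ and
$$J_p=\int_Uw^{p+2}(dd^c\varphi)^p\wedge(dd^cu)^{d-p}.$$
For $p\ge1$ the function $w^{p+2}$ is $C^2$ with compact support, and
$dd^cw^{p+2}\ge-(p+2)w^{p+1}dd^cu$. Stokes' formula gives
$$J_p=\int_U\varphi\,dd^cw^{p+2}\wedge(dd^c\varphi)^{p-1}\wedge(dd^cu)^{d-p}
\le(p+2)AJ_{p-1}.$$
It remains to note that $J_0\le M(u)$ and that $w\ge1/4$ on $\{u<1/2\}$.
\end{proof}

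The next lemma glues two condensers along a holomorphic map. It follows the
classical scheme of reduction to the diagonal: we intersect their product with a
small translate of the graph. What matters is that the estimate does not involve
the derivative of the map.

\begin{lemma}\label{glue}
Let $(U,u)$ and $(V,v)$ be condensers in $\C^k$ with $V\subset\B$, let
$g:U\to\B$ be holomorphic and let $D\ge1$. There is a condenser $(U',u')$ such
that:
\begin{enumerate}
\item $U'\subset U$, and $g(U')$ lies in the $e^{-D}$-neighbourhood of $V$;
\item $u'$ vanishes at every $x\in U$ such that $u(x)=0$ and $v$ vanishes on
$B(g(x),e^{-D})$;
\item $M(u')\le C_kD^kM(u)M(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P(x,y)=u(x)+v(y)$ on $U\times V$. Then $(\{P<1\},P)$ is a condenser in
$\C^{2k}$ of mass at most $\binom{2k}{k}M(u)M(v)$. Put
$\varphi(t)=\frac12\log(1+e^{2D}|t|^2)$ for $t\in\C^k$. Since $|y-g(x)|<2$, the
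psh function $\varphi(y-g(x))$ takes its values in $[0,2D]$. By Lemma \ref{cln},
$$\int_{\{P<1/2\}}\big(dd^c\varphi(y-g(x))\big)^k\wedge(dd^cP)^k
\le C_kD^kM(u)M(v).$$
We compute this integral in the coordinates $x$ and $t=y-g(x)$. Set
$$P_t(x)=u(x)+v(g(x)+t),\qquad
U_t=\{x\in U:\ g(x)+t\in V,\ P_t(x)<1/2\}.$$
The form $(dd^c\varphi)^k$ has top degree in $t$. By Fubini's theorem the
integral is therefore equal to
$$\int_{t\in\C^k}\left(\int_{U_t}(dd^cP_t)^k\right)(dd^c\varphi(t))^k .$$
By \eqref{radial}, $(dd^c\varphi)^k$ gives mass $2^{-k}$ to $B(0,e^{-D})$. Hence
this ball contains a point $t$ with
$\int_{U_t}(dd^cP_t)^k\le C_kD^kM(u)M(v)$.

We take $U'=U_t$ and $u'=2P_t$. For $s<1/2$, the set $\{P_t\le s\}$ is closed in
the compact set $\{x\in\{u\le s\}:\ g(x)+t\in\{v\le s\}\}$. So $(U',u')$ is a
condenser, and it has the three properties by construction.
\end{proof}

We now relate the mass to the number of separated points. As in \cite{G}, each
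point is detected by Lelong's inequality on a graph.

\begin{lemma}\label{count}
Let $(U,u)$ be a condenser with $U\subset\B$, and let
$\Phi:U\to\B^n\subset\C^{kn}$ be a holomorphic map whose first component
$U\to\B$ is the inclusion. Let $0<2r\le\gamma\le1$. Suppose that $u$ vanishes on
balls $B(p_1,r),\dots,B(p_N,r)$ and that $|\Phi(p_i)-\Phi(p_j)|\ge2\gamma$ for
$i\ne j$. Then
$$N\le C_k\Big(\frac n{\gamma^2}+\log\frac1r\Big)^kM(u).$$
\end{lemma}

\begin{proof}
Fix a smooth function $\xi:\R\to[0,1]$, equal to $1$ for $s\le1/4$ and to $0$
for $s\ge1/2$. For $s\ge0$ let $h(s)=\frac12\xi(s)\log(s+r^2/\gamma^2)$. We have
$\log r\le h\le0$. The function $h(|z|^2)$ is psh where $|z|^2<1/4$, and
everywhere
$$dd^ch(|z|^2)\ge-\big(|h'(|z|^2)|+|z|^2|h''(|z|^2)|\big)\,dd^c|z|^2 .$$
So $h(|z|^2)+c|z|^2$ is psh on $\C^{kn}$ for an absolute constant $c\ge1$. Put
$z_j=\Phi(p_j)$ and
$$\varphi(z)=\frac{c|z|^2}{\gamma^2}
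+\sum_{j=1}^Nh\Big(\frac{|z-z_j|^2}{\gamma^2}\Big).$$
The terms of the sum have disjoint supports. Hence $\varphi$ is psh, and its
oscillation on $\B^n$ is at most $cn/\gamma^2+\log(1/r)$. On $B(z_j,r)$ we have
$$dd^c\varphi\ge\tfrac12dd^c\log(|z-z_j|^2+r^2)\ge\frac1{8r^2}\,dd^c|z|^2 .$$

The set $Y_j=\Phi(U)\cap B(z_j,r)$ is the intersection of $B(z_j,r)$ with a
holomorphic graph over $B(p_j,r)$. It is thus a closed submanifold of this ball,
and Lelong's inequality gives $\int_{Y_j}(dd^c\varphi)^k\ge4^{-k}$. The sets
$\Phi^{-1}(Y_j)$ are disjoint and contained in $\{u=0\}$, so
$$4^{-k}N\le\int_{\{u<1/2\}}\big(dd^c(\varphi\circ\Phi)\big)^k .$$
We conclude with Lemma \ref{cln}.
\end{proof}

Let $g:O\to\B$ be a holomorphic map on an open set $O\subset\B$, and let
$D\ge1$. We say that a set $K\subset O$ is \emph{$(D,W)$-admissible} for $g$ if
there is a condenser $(V,v)$ such that
\begin{itemize}
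\item the $e^{-D}$-neighbourhood of $V$ is contained in $O$,
\item $v$ vanishes on the $2e^{-D}$-neighbourhood of $K$,
\item $D^kM(v)\le W$.
\end{itemize}
This property passes to subsets of $K$. The three lemmas combine into the
following estimate.

\begin{proposition}\label{chain}
For $0\le i<n$, let $K_i$ be $(D_i,W_i)$-admissible for a map $g_i:O_i\to\B$.
Let $E\subset K_0\times\dots\times K_{n-1}$ be a set of orbits, which means that
$x_{i+1}=g_i(x_i)$ for $(x_0,\dots,x_{n-1})\in E$ and $i<n-1$. If the points of
$E$ are at mutual distance at least $2\gamma$ in $\C^{kn}$, where
$0<\gamma\le1$, then
$$\#E\le C(k,\gamma)\Big(\sum_{i=0}^{n-1}D_i\Big)^k\prod_{i=0}^{n-1}(a_kW_i),$$
where $a_k\ge1$ depends only on $k$.
\end{proposition}

\begin{proof}
Put $S=\sum D_i\ge n$ and $r=\gamma e^{-S}/2$. Let $G_0=\mathrm{id}$ and
$G_{i+1}=g_i\circ G_i$, on their natural domains. If $x\in K_i$, then $g_i$ maps
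$B(x,2e^{-D_i})$ into $\B$, and the Schwarz lemma gives
$|g_i(y)-g_i(x)|\le e^{D_i}|y-x|$ on this ball. By induction, for every orbit
$(x_0,\dots,x_{n-1})\in E$ and every $i<n$, the map $G_i$ is defined on
$B(x_0,r)$ and
\begin{equation}\label{shadow}
G_i(B(x_0,r))\subset B(x_i,e^{-D_i}).
\end{equation}

Let $(V_i,v_i)$ be the condenser attached to $K_i$ and $a_k$ the constant of
Lemma \ref{glue}. For $i<n$ we construct a condenser $(U_i,u_i)$, with
$U_i\subset\B$, such that $G_{i+1}$ is defined on $U_i$, the function $u_i$
vanishes on all the balls $B(x_0,r)$ above, and
$M(u_i)\le\prod_{j\le i}(a_kW_j)$. We start from $(U_0,u_0)=(V_0,v_0)$. We
obtain $(U_i,u_i)$ by applying Lemma \ref{glue} to $(U_{i-1},u_{i-1})$,
$(V_i,v_i)$, the map $G_i$ and the number $D_i$. The first point of that lemma
gives $G_i(U_i)\subset O_i$. The second, together with \eqref{shadow}, gives the
vanishing. The third gives the bound on the mass.

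It remains to apply Lemma \ref{count} to $(U_{n-1},u_{n-1})$ and
$\Phi=(G_0,\dots,G_{n-1})$, and to observe that
$n/\gamma^2+\log(1/r)\le C(\gamma)S$.
\end{proof}

\section{Condensers adapted to meromorphic maps}\label{s2}

In this section $F:X\dashrightarrow X$ is a meromorphic map and $Z\ne X$ is an
analytic set containing its indeterminacy set $I(F)$. Later $F$ will be an
iterate of $f$. We put $\ell_Z(x)=\log\log(e/\dist(x,Z))$.

We use two classical results. By Hironaka's theorem (see \cite{BM}) applied to
the graph of $F$, there are a compact connected complex manifold $\Gamma$ and
holomorphic maps $\pi_1,\pi_2:\Gamma\to X$ such that $\pi_1$ is biholomorphic
over $X\setminus I(F)$ and $\pi_2=F\circ\pi_1$ there. By \L ojasiewicz's
inequality (see \cite{L}), the modulus of a real analytic function is bounded
below, near each of its zeros, by a positive constant times a power of the
distance to its zero set.

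The following estimate is well known (see \cite[Lemma 2.1]{DD}).

\begin{lemma}\label{deriv}
There is $p\ge1$ such that $\|DF(x)\|\le(e/\dist(x,Z))^p$ for $x\notin Z$.
\end{lemma}

\begin{proof}
Fix a Hermitian metric on $\Gamma$ and let $y=\pi_1^{-1}(x)$. As
$DF=D\pi_2\circ(D\pi_1)^{-1}$, we have
$\|DF(x)\|\le C|\mathrm{Jac}\,\pi_1(y)|^{-1}$. The zeros of this Jacobian lie in
$\pi_1^{-1}(Z)$, and $\pi_1$ is Lipschitz. So \L ojasiewicz's inequality gives
$|\mathrm{Jac}\,\pi_1(y)|\ge c\dist(x,Z)^p$. The constants are absorbed by
increasing $p$.
\end{proof}

By a \emph{chart} we mean a biholomorphism from $B(0,2)\subset\C^k$ onto an open
subset of $X$. Given two charts $\tau$ and $\tau'$, we set
$$O=\{x\in\B:\ \tau(x)\notin Z,\ F(\tau(x))\in\tau'(\B)\},\qquad
g=\tau'^{-1}\circ F\circ\tau:O\to\B,$$
$$O'=\{x\in O:\ |x|\le1/2,\ |g(x)|\le1/2\}.$$

\begin{proposition}\label{adapted}
There is a constant $b_k\ge1$, depending only on $k$, such that the following
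holds for all $F$, $Z$, $\tau$ and $\tau'$.
\begin{enumerate}
\item For every $J>0$ there are $D\ge1$ and $\varepsilon>0$ such that every
subset of $O'\cap\{\ell_Z\circ\tau\le J\}$ of diameter at most $\varepsilon$ is
$(D,b_k)$-admissible for $g$.
\item There are $A\ge1$ and $j_0$ such that, for every integer $j\ge j_0$, the
set $O'\cap\{j\le\ell_Z\circ\tau<j+1\}$ is covered by at most $A$ sets which are
$(D,Ae^{(k-1)j})$-admissible for $g$, with $D\le Ae^j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix once and for all a smooth convex function $\chi:\R\to[0,+\infty)$ which
vanishes on $(-\infty,0]$, is affine on $[1,+\infty)$ and satisfies $\chi(1)=1$.
It is non-decreasing, and $\chi(s)<1$ if and only if $s<1$.

The set $O'\cap\{\ell_Z\circ\tau\le J\}$ is a compact subset of $O$. Choose
$D\ge5$ such that its $2e^{-D/2}$-neighbourhood lies in $O$, and put
$\varepsilon=e^{-D}$. If $K$ is a subset of diameter at most $\varepsilon$ and
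$x_0\in K$, take
$$V=B(x_0,e^{-D/2}),\qquad v(x)=\chi\Big(3+\frac4D\log|x-x_0|\Big).$$
This is a condenser, and $v$ vanishes on
$B(x_0,e^{-3D/4})\supset B(x_0,3e^{-D})$. By \eqref{radial} we have
$D^kM(v)=(4\chi'(1))^k$. This gives the first point, with $b_k=(4\chi'(1))^k$.

We prove the second point in three steps. We put $R=e^j$ and assume that $j$ is
large. The constants $C$ do not depend on $j$.

\medskip
\noindent{\bf Step 1: construction of the condensers.}
\medskip

By Cartan's Theorem A, there are holomorphic functions $\phi_1,\dots,\phi_q$ on
$B(0,2)$, none identically zero, which define $\tau^{-1}(Z)$ in $B(0,3/2)$. By
\L ojasiewicz's inequality and the mean value inequality, there is $b\ge1$ such
that on $\overline\B$
\begin{equation}\label{loj}
C^{-1}\dist(\tau(x),Z)^b\le\max_i|\phi_i(x)|\le C\dist(\tau(x),Z).
\end{equation}
The condition $j\le\ell_Z<j+1$ means that
$e^{1-eR}<\dist(\cdot,Z)\le e^{1-R}$. So the set in the statement is covered by
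the $q$ sets
$$K=\{x\in O':\ e^{-3bR}\le|\phi(x)|\le e^{-R/2}\},\qquad
\phi\in\{\phi_1,\dots,\phi_q\}.$$
We fix one of them. Let
$$\kappa(x)=\chi(6|x|^2-2),\qquad\theta(s)=\chi(8s+2)+\chi(-s-4b).$$
The function $\kappa$ is psh, vanishes for $|x|^2\le1/3$, and is at least $1$
for $|x|^2\ge1/2$. The function $\theta$ is convex and Lipschitz, vanishes on
$[-4b,-1/4]$, and is at least $1$ outside $(-5b,-1/8)$. On
$O\setminus\{\phi=0\}$ we define
$$v=\kappa+\kappa\circ g+\theta\Big(\frac{\log|\phi|}R\Big),\qquad V=\{v<1\}.$$
Since $\log|\phi|$ is pluriharmonic there, $v$ is smooth and psh. Both $K$ and
$V$ are contained in
$$L=\{x\in O:\ |x|^2\le1/2,\ |g(x)|^2\le1/2,\ |\phi(x)|\ge e^{-5bR}\}.$$
This set is compact, because $F\circ\tau$ is continuous on
$\B\setminus\{\phi=0\}$. Hence $(V,v)$ is a condenser.

\medskip
\noindent{\bf Step 2: the neighbourhoods of $V$ and $K$.}
\medskip

Let $D=6bpR$, with $p$ given by Lemma \ref{deriv}. Let $x\in L$ and
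$|y-x|<2e^{-D}$. As $\phi$ is Lipschitz on $\overline\B$, we have
$\frac12|\phi(x)|\le|\phi|\le2|\phi(x)|$ on the segment $[x,y]$. By \eqref{loj}
and Lemma \ref{deriv},
$$\dist\big(F(\tau(x)),F(\tau(y))\big)\le Ce^{5bpR}e^{-D}=Ce^{-bpR}.$$
For $j$ large, it follows that $y\in O$ and that $|y-x|$ and $|g(y)-g(x)|$ are
less than $1/20$. In particular the $e^{-D}$-neighbourhood of $V$ lies in $O$.
If moreover $x\in K$, then $|y|^2\le1/3$, $|g(y)|^2\le1/3$ and
$R^{-1}\log|\phi(y)|\in[-4b,-1/4]$. So $v$ vanishes on the
$2e^{-D}$-neighbourhood of $K$.

\medskip
\noindent{\bf Step 3: the mass is at most $C/R$.}
\medskip

Write $dd^cv=\alpha+\beta$ with $\alpha=dd^c\theta(R^{-1}\log|\phi|)$ and
$\beta=dd^c(\kappa+\kappa\circ g)$. The form $\alpha$ is a non-negative multiple
of $i\,d\phi\wedge d\bar\phi$, so $\alpha^2=0$.

We identify $V$ with an open subset of $\Gamma$ by means of
$\pi_1^{-1}\circ\tau$. It lies in the compact subset
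$\Gamma_1=\pi_1^{-1}(\tau(\overline\B))$ of
$\Gamma_2=\pi_1^{-1}(\tau(B(0,2)))$. We also regard $\phi$ as a holomorphic
function on $\Gamma_2$. Its zero set has empty interior, so $\log|\phi|$ is
locally integrable on $\Gamma_2$. Let $\omega$ be a Hermitian form on $\Gamma$.
On $V$ the maps $x=\tau^{-1}\circ\pi_1$ and $g=\tau'^{-1}\circ\pi_2$ have
derivatives bounded independently of $j$. Thus $0\le\beta\le C\omega$ and
$$M(v)\le C\int_V\omega^k+C\int_V\alpha\wedge\omega^{k-1}.$$

On $V$ we have $\log|\phi|\le-R/8$, whence
$$\int_V\omega^k\le\frac8R\int_{\Gamma_1}\big|\log|\phi|\big|\,\omega^k
\le\frac CR .$$
For the other integral, let $\lambda$ be the Lipschitz constant of $\theta$ and
$\Theta(s)=\theta(s)-\theta(0)+\lambda s$. This function is convex and
non-decreasing, and $|\Theta(s)|\le2\lambda|s|$. So
$H=\Theta(R^{-1}\log|\phi|)$ is psh on all of $\Gamma_2$, and $dd^cH=\alpha$ on
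$V$. Let $\xi\ge0$ be a fixed smooth function with compact support in
$\Gamma_2$, equal to $1$ on $\Gamma_1$. Then
$$\int_V\alpha\wedge\omega^{k-1}\le\int\xi\,dd^cH\wedge\omega^{k-1}
=\int H\,dd^c(\xi\omega^{k-1})
\le\frac CR\int_{\mathrm{supp}\,\xi}\big|\log|\phi|\big|\,\omega^k .$$
We obtain $M(v)\le C/R$, and therefore $D^kM(v)\le CR^{k-1}$. This proves the
second point.
\end{proof}

\section{A uniform bound for the local entropy}\label{s3}

We return to the map $f$. Put $I_1=I$ and
$I_{m+1}=I\cup\{x\notin I:f(x)\in I_m\}$. With the notation of Section \ref{s2}
for $F=f$, we have $I_{m+1}=I\cup\pi_1(\pi_2^{-1}(I_m))$. Since $f$ is dominant,
each $I_m$ is therefore a proper analytic subset of $X$. It contains the
indeterminacy set of $f^m$. The set $\Omega=X\setminus\bigcup_mI_m$ is mapped
into itself and has full measure for every $\nu\in\Mcal$. Entropies are those of
the restriction of $f$ to $\Omega$. We write $\ell_m=\ell_{I_m}$.

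\begin{lemma}\label{iterate}
For every $m\ge1$ there is $c_m>0$ such that
$\ell_m\le c_m+\max_{0\le i<m}\ell\circ f^i$ on $\Omega$.
\end{lemma}

\begin{proof}
Let $x\in\Omega$, $d=\dist(x,I)$ and $d'=\dist(f(x),I_m)$. By Lemma \ref{deriv}
we have $\|Df\|\le(2e/d)^p$ on $B(x,d/2)$. So the open ball of centre $x$ and
radius $(d/2e)^pd'$ avoids $I$, and its image avoids $I_m$. Hence
$\dist(x,I_{m+1})\ge(d/2e)^pd'$, which gives
$e^{\ell_{m+1}}\le2p\,e^\ell+e^{\ell_m\circ f}$. By induction we can take
$c_m=\log(2pm)$.
\end{proof}

We can now bound the part of the entropy which a fine partition does not see. In
contrast with \cite{dT}, the partition is finite and its atoms do not shrink
near $I$.

\begin{theorem}\label{local}
For all $\delta>0$ and $T>0$ there is $\varepsilon>0$ with the following
property. If $\Pcal$ is a finite Borel partition of $X$ into sets of diameter at
most $\varepsilon$, and if $\nu\in\Mcal$ satisfies $\int\ell\,d\nu<+\infty$,
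then
$$h_\nu(f)\le h_\nu(f,\Pcal)+\delta+(k-1+\delta)\int_{\{\ell>T\}}\ell\,d\nu .$$
\end{theorem}

\begin{proof}
We proceed in three steps.

\medskip
\noindent{\bf Step 1: choice of the constants.}
\medskip

First choose $m\ge1$ with $\log(4a_kb_k)\le m\delta$, and put $F=f^m$ and
$Z=I_m$. Fix finitely many charts $\tau$ such that the sets $\tau(B(0,1/4))$
cover $X$. Let $A$ and $j_0$ satisfy the second point of Proposition
\ref{adapted} for all pairs of these charts. Next choose an integer
$J>\max(j_0,T+c_m)$ so large that
\begin{equation}\label{J}
A^2\le e^{\delta J/4},\qquad\sum_{j\ge J}e^{-\delta j/4}\le1,\qquad
\Big(k-1+\frac\delta2\Big)\frac J{J-c_m}\le k-1+\delta .
\end{equation}
Apply the first point of Proposition \ref{adapted} with this $J$ to all pairs of
charts. Let $D_*$ be the largest of the resulting numbers $D$, and
$\varepsilon_*$ the smallest of the resulting diameters. Finally take
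$\varepsilon>0$ such that every subset of $X$ of diameter at most $\varepsilon$
is the image, under one of our charts, of a subset of $B(0,1/2)$ of diameter at
most $\varepsilon_*$.

Let $\Pcal$ and $\nu$ be as in the statement. For $x\in\Omega$, put
$j(x)=\lfloor\ell_m(x)\rfloor$ if $\ell_m(x)\ge J$, and $j(x)=0$ otherwise. If
$j(x)\ne0$, Lemma \ref{iterate} provides $i<m$ with
$\ell(f^i(x))\ge j(x)-c_m$. Then $\ell(f^i(x))>T$ and
$j(x)\le\frac J{J-c_m}\ell(f^i(x))$. By invariance of $\nu$,
\begin{equation}\label{intj}
\int j\,d\nu\le\frac{mJ}{J-c_m}\int_{\{\ell>T\}}\ell\,d\nu<+\infty .
\end{equation}

Let $\Qcal$ be the partition of $\Omega$ into level sets of $j$. Its entropy is
controlled in the manner of Ma\~n\'e (see \cite{Ma}). The convexity inequality
$-\sum p_j\log p_j\le\sum p_jt_j+\log\sum e^{-t_j}$, applied with
$t_j=\delta j/4$ for $j=0$ and $j\ge J$, gives by \eqref{J}
\begin{equation}\label{HQ}
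H_\nu(\Qcal)\le\frac\delta4\int j\,d\nu+\log2 .
\end{equation}

\medskip
\noindent{\bf Step 2: separated sets in an atom.}
\medskip

Let $\Rcal_n=\bigvee_{i=0}^nF^{-i}(\Pcal\vee\Qcal)$, a partition of $\Omega$.
Let $Y$ be the atom containing a point $x$, and put $j_i=j(F^i(x))$. Let
$E\subset Y$ be $(n,\gamma)$-separated for $F$: any two distinct points $y,y'$
of $E$ satisfy $\dist(F^i(y),F^i(y'))>\gamma$ for some $i<n$. We claim that
\begin{equation}\label{sep}
\log\#E\le C+k\log n+k\max_{i<n}j_i+n\log(a_kb_k)
+\Big(k-1+\frac\delta4\Big)\sum_{i<n}j_i,
\end{equation}
where $C$ may depend on $\gamma$ but not on $n$ or $x$.

For $0\le i\le n$, choose a chart $\tau_i$ such that $F^i(Y)=\tau_i(K_i)$, with
$K_i\subset B(0,1/2)$ of diameter at most $\varepsilon_*$. For $i<n$, let $g_i$
and $O_i'$ be the map and the set associated with $(\tau_i,\tau_{i+1})$ in
Section \ref{s2}. Then $K_i\subset O_i'$. If $j_i=0$, the set $K_i$ is
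$(D_i,b_k)$-admissible with $D_i\le D_*$. Otherwise it is covered by at most $A$
sets which are $(D_i,Ae^{(k-1)j_i})$-admissible with $D_i\le Ae^{j_i}$.

Let $n'$ be the number of indices $i<n$ with $j_i\ne0$. We divide $E$ into at
most $A^{n'}$ classes, according to the admissible sets visited at these times.
The charts are Lipschitz on $\overline\B$, so the orbits read in the charts are
at mutual distance at least $2\gamma'$, for some $\gamma'\in(0,1]$ independent
of $n$ and $x$. Proposition \ref{chain}, applied to each class, yields
$$\#E\le C(k,\gamma')\Big(n(D_*+A)\max_{i<n}e^{j_i}\Big)^k(a_kb_k)^nA^{2n'}
\prod_{i<n}e^{(k-1)j_i}.$$
By \eqref{J} we have $A^{2n'}\le\prod_{i<n}e^{\delta j_i/4}$, and \eqref{sep}
follows.

\medskip
\noindent{\bf Step 3: passage to the entropy.}
\medskip

We use Misiurewicz's argument (see \cite{Mi}), as in \cite{N} and \cite{dT}. Let
$\alpha$ be a partition of $X$ made of finitely many disjoint compact sets and
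of the complement of their union. Choose $\gamma>0$ such that a closed ball of
radius $\gamma$ meets at most one of the compact sets, hence at most two atoms
of $\alpha$. If $E$ is a maximal $(n,\gamma)$-separated subset of $Y$, every
orbit starting in $Y$ stays within $\gamma$ of the orbit of some point of $E$ at
times $0,\dots,n-1$. So $Y$ meets at most $2^n\#E$ atoms of
$\alpha_n=\bigvee_{i<n}F^{-i}\alpha$.

For every $t>0$ we have
$\int\max_{i<n}j\circ F^i\,d\nu\le t+n\int_{\{j>t\}}j\,d\nu$. As $j$ is
integrable, the left-hand side is $o(n)$. Integrating \eqref{sep}, we get
$$H_\nu(\alpha_n\,|\,\Rcal_n)\le n\log(2a_kb_k)
+n\Big(k-1+\frac\delta4\Big)\int j\,d\nu+o(n).$$
On the other hand,
$$H_\nu(\Rcal_n)\le H_\nu\Big(\bigvee_{i=0}^{mn}f^{-i}\Pcal\Big)
+(n+1)H_\nu(\Qcal).$$
We add these two inequalities, divide by $n$ and use \eqref{HQ}. In the limit,
$$h_\nu(F,\alpha)\le m\,h_\nu(f,\Pcal)+\log(4a_kb_k)
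+\Big(k-1+\frac\delta2\Big)\int j\,d\nu .$$
By inner regularity of $\nu$, the supremum of the left-hand side over the
partitions $\alpha$ is $h_\nu(F)=m\,h_\nu(f)$. After division by $m$, the
theorem follows from \eqref{intj}, \eqref{J} and the choice of $m$.
\end{proof}

\section{Proofs of the theorems}\label{s4}

\subsection{Semi-continuity}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Lambda=\sup_n\int\ell\,d\mu_n$. The function $\ell:X\to[0,+\infty]$ is
continuous, so $\int\ell\,d\mu\le\Lambda$ and $\mu(I)=0$. If $\varphi$ is
continuous on $X$, then $\varphi\circ f$ is bounded and continuous outside $I$,
hence $\int\varphi\circ f\,d\mu_n\to\int\varphi\circ f\,d\mu$. This shows that
$\mu\in\Mcal$. The entropies of $\mu$ and of the $\mu_n$ are finite by Theorem
\ref{local}.

Let $\delta>0$. Choose $T>0$ with $\mu(\{\ell=T\})=0$ and
$\int_{\{\ell>T\}}\ell\,d\mu\le\delta$. Then
\begin{equation}\label{trunc}
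\lim_{n\to+\infty}\int_{\{\ell\le T\}}\ell\,d\mu_n
=\int_{\{\ell\le T\}}\ell\,d\mu\ge\int\ell\,d\mu-\delta .
\end{equation}
Let $\varepsilon$ be given by Theorem \ref{local}, and let $\Pcal$ be a finite
Borel partition into sets of diameter at most $\varepsilon$ with
$\mu$-negligible boundaries. For $q\ge1$, view
$\Pcal^q=\bigvee_{i<q}f^{-i}\Pcal$ as a finite partition of $X\setminus I_q$.
The boundaries of its atoms lie in $I_q\cup\bigcup_{i<q}f^{-i}(\partial\Pcal)$,
which is $\mu$-negligible. Thus $H_{\mu_n}(\Pcal^q)\to H_\mu(\Pcal^q)$. Since
$h_\nu(f,\Pcal)=\inf_q\frac1qH_\nu(\Pcal^q)$, we deduce
\begin{equation}\label{usc}
\limsup_{n\to+\infty}h_{\mu_n}(f,\Pcal)\le h_\mu(f,\Pcal)\le h_\mu(f).
\end{equation}

Now Theorem \ref{local} gives
$$h_{\mu_n}(f)-(k-1)\int\ell\,d\mu_n\le h_{\mu_n}(f,\Pcal)
-(k-1)\int_{\{\ell\le T\}}\ell\,d\mu_n+\delta(1+\Lambda).$$
By \eqref{trunc} and \eqref{usc}, the upper limit of the right-hand side is at
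most $h_\mu(f)-(k-1)\int\ell\,d\mu+\delta(k+\Lambda)$. We let $\delta$ tend
to $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Under the first condition, we discard finitely many terms and apply Theorem
\ref{main}. The second condition implies the first, because $\min(\ell,T)$ is
continuous and $0\le\ell-\min(\ell,T)\le T^{1-p}\ell^{\,p}$. The third implies
the second, because $\ell^2\le e^\ell=1-\log\dist(\cdot,I)$.

A weak limit of measures of $\Mcal_L$ belongs to $\Mcal$ by Theorem \ref{main},
and then to $\Mcal_L$ since $\log\dist(\cdot,I)$ is upper semi-continuous. So
$\Mcal_L$ is compact. The entropy is finite and upper semi-continuous on this
set, and attains its maximum there.
\end{proof}

\subsection{Optimality}

We first choose the parameter $a$. It has to be extremely close to periodic
orbits of $t\mapsto t^2$ which spend most of their time near $1$.

\begin{lemma}\label{param}
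There is $a\ne1$ on the unit circle such that, for infinitely many $N$, the map
$t\mapsto t^2$ has an orbit $(t_j)_{j\ge0}$ of exact period $N$ on the circle
with
\begin{enumerate}
\item $2^N\le\log(1/|t_0-a|)\le2^N+1$;
\item $|t_j-a|\ge1/N$ for $0<j<N$;
\item $|t_j-1|\le2\pi\,2^{-\sqrt N}$ for $\sqrt N\le j\le N-\sqrt N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_0=\{e^{2i\pi\theta}:2/3\le\theta\le3/4\}$. We show that for every
non-trivial closed arc $S\subset S_0$ and every large enough $N$, there are an
orbit and a non-trivial closed subarc of $S$ all of whose points $a$ satisfy the
three conditions. The lemma follows by taking the intersection of a nested
sequence of such arcs.

Choose a dyadic number $\xi=q/2^r\in(2/3,3/4)$ such that $\zeta=e^{2i\pi\xi}$ is
interior to $S$. For $N\ge r^2$ large, put $\theta=\xi/(1-2^{-N})<1$ and
$t_j=\exp(2i\pi2^j\theta)$. From $\theta=\xi+2^{-N}\theta$ we get
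$$t_j=\exp(2i\pi2^{j-N}\theta)\qquad\text{for }r\le j\le N .$$
This gives $t_N=t_0$ and the third condition. It also shows that $t_j$ is on the
upper half circle for $r\le j<N$. For $0\le j<r$, the point $t_j$ tends to
$\zeta^{2^j}$ as $N\to+\infty$. Since the order of $\zeta\ne1$ is a power of
$2$, we have $\zeta^{2^j}\ne\zeta$ for $j\ge1$. Hence $|t_j-t_0|\ge c$ for
$0<j<N$ and $N$ large, with $c>0$ independent of $N$. In particular the period
is exactly $N$. The first condition defines two closed arcs near $t_0$. For $N$
large they lie in $S$ and their points satisfy the second condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
We take $a$ as in Lemma \ref{param} and index the measures by the periods $N$
that it provides. Let $o=(1,0,\dots,0)$. The set $I$ is contained in
$\{t=a\}\cup\{t=\infty\}$ and contains $(a,0,\dots,0)$. For $|t|=1$ and
$z\in\C^{k-1}$ we therefore have
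\begin{equation}\label{dI}
C^{-1}|t-a|\le\dist((t,z),I)\le C(|t-a|+|z|).
\end{equation}

Put $\beta_j=\log(1/|t_j-a|)$ and $s_j=\sum_{i\ge0}2^{-i-1}\beta_{j+i}$. These
sequences are $N$-periodic and $s_{j+1}=2s_j-\beta_j$. So $f$ maps the torus
$$\T_j=\{t=t_j,\ |z_1|=\dots=|z_{k-1}|=e^{-s_j}\},$$
which avoids $I$, onto $\T_{j+1}$, and it sends Haar measure to Haar measure.
Let $\mu_N\in\Mcal$ be the average of the Haar probability measures of the
disjoint tori $\T_0,\dots,\T_{N-1}$. On each of them $f^N$ is conjugate, by a
translation, to multiplication by $2^N$ on $(\R/\mathbb Z)^{k-1}$. Hence $\mu_N$
is ergodic and $h_{\mu_N}(f)=(k-1)\log2$.

Since $\beta_N\ge2^N$ and all the $\beta_j$ are at least $-\log2$, we have
$$s_j\ge2^{j-1}-\log2\qquad\text{for }1\le j\le N .$$
We now distinguish three kinds of indices $j\in\{0,\dots,N-1\}$.
\begin{itemize}
\item For $\sqrt N\le j\le N-\sqrt N$, the tori $\T_j$ converge uniformly to the
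point $o$, near which $\ell$ is finite and continuous. The proportion of these
indices tends to $1$, so $\mu_N\to\delta_o$.
\item There are $O(\sqrt N)$ other non-zero indices. On the corresponding tori
$\ell\le\log\log(CN)$, by \eqref{dI} and the second point of Lemma \ref{param}.
\item On $\T_0=\T_N$, inequality \eqref{dI} gives
$C^{-1}e^{-2^N}\le\dist(\cdot,I)\le Ce^{-2^{N-1}}$. So $\ell=N\log2+O(1)$ on
this torus.
\end{itemize}
Each torus has measure $1/N$. It follows that
$\int\ell\,d\mu_N\to\ell(o)+\log2$, and that
$\int\psi(\ell)\,d\mu_N\to\psi(\ell(o))$ whenever $\psi$ is continuous and
$\psi(s)=o(s)$.
\end{proof}

\begin{remark}
In this example the limit measure is carried by a critical point of $f$. We do
not know whether upper semi-continuity can fail at a measure of $\Mcal$ which
gives no mass to the critical set.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BT} E. Bedford and B. A. Taylor, \emph{A new capacity for
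plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem{BM} E. Bierstone and P. Milman, \emph{Canonical desingularization in
characteristic zero by blowing up the maximum strata of a local invariant},
Invent. Math. 128 (1997), 207--302.

\bibitem{B} Z. B\l ocki, \emph{Estimates for the complex Monge--Amp\`ere
operator}, Bull. Polish Acad. Sci. Math. 41 (1993), 151--157.

\bibitem{CLN} S. S. Chern, H. Levine and L. Nirenberg, \emph{Intrinsic norms on
a complex manifold}, in Global Analysis, Univ. Tokyo Press, 1969, 119--139.

\bibitem{D} J.-P. Demailly, \emph{Complex analytic and differential geometry},
Institut Fourier, Grenoble, 2012.

\bibitem{DO} L. DeMarco and Y. Okuyama, \emph{Discontinuity of a degenerating
escape rate}, arXiv:1710.01660.

\bibitem{dT} H. De Th\'elin, \emph{Un th\'eor\`eme de semi-continuit\'e pour
l'entropie des applications m\'eromorphes}, arXiv:1312.5942.

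\bibitem{dTV} H. De Th\'elin and G. Vigny, \emph{Entropy of meromorphic maps and
dynamics of birational maps}, M\'em. Soc. Math. Fr. 122 (2010).

\bibitem{DD} T.-C. Dinh and C. Dupont, \emph{Dimension de la mesure
d'\'equilibre d'applications m\'eromorphes}, J. Geom. Anal. 14 (2004), 613--627.

\bibitem{F} C. Favre, \emph{Points p\'eriodiques d'applications birationnelles
de $\Pp^2$}, Ann. Inst. Fourier 48 (1998), 999--1023.

\bibitem{G} M. Gromov, \emph{On the entropy of holomorphic maps}, Enseign. Math.
49 (2003), 217--235.

\bibitem{LS} Z. Li and X. Shi, \emph{Entropy density and large deviation
principles without upper semi-continuity of entropy}, arXiv:2406.01712.

\bibitem{L} S. \L ojasiewicz, \emph{Sur le probl\`eme de la division}, Studia
Math. 18 (1959), 87--136.

\bibitem{Ma} R. Ma\~n\'e, \emph{A proof of Pesin's formula}, Ergodic Theory
Dynam. Systems 1 (1981), 95--102.

\bibitem{Mi} M. Misiurewicz, \emph{A short proof of the variational principle
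for a $\mathbb Z_+^N$ action on a compact space}, Ast\'erisque 40 (1976),
147--157.

\bibitem{N} S. Newhouse, \emph{Continuity properties of entropy}, Ann. of Math.
129 (1989), 215--235.

\bibitem{Y} Y. Yomdin, \emph{Volume growth and entropy}, Israel J. Math. 57
(1987), 285--300.

\end{thebibliography}

\end{document}
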